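\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{definition*}{Definition}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\title[A logarithmic bound on preperiods]{A logarithmic bound on preperiods for endomorphisms of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \normalsize We prove that the preperiod of a rational point under an endomorphism of $\mP^N$ over a number field is at most logarithmic in the degree and the logarithmic height of the map. The constants depend only on $N$, the degree of the field, and the number of bad places, and for $N\ge2$ the bound is attained, to leading order, by maps of growing degree. We also find the asymptotic length of the longest finite orbit of an integer polynomial map inside a box $[-H,H]^N$. In the plane it is $8\log_2\log H$.
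\end{abstract}
\maketitle

\section{Introduction}

A point $\alpha$ with finite forward orbit under a map $f$ has a \emph{preperiod} $n\ge 0$ and a \emph{period} $m\ge1$. These are the least integers for which \[f^{n+m}(\alpha)=f^n(\alpha),\] so that the orbit has $n+m$ elements. Suppose that $f$ is an endomorphism of $\mP^N$ over a number field $K$, and that $\alpha\in\mP^N(K)$. How long can the orbit be, if $f$ has few places of bad reduction? The period is well understood, and our subject is the preperiod.

For multiplication by an integer on an abelian variety, the finite orbits are those of the torsion points, and reduction at two good primes bounds $m$ and $n$ together. For endomorphisms of projective space, Morton and Silverman \cite{MS} expect a bound that does not involve the reduction at all.

\begin{conj}\label{conj:MS} The number of points of $\mP^N(K)$ with finite orbit under an endomorphism of degree $d\ge2$ defined over $K$ is bounded in terms of $N$, $d$, and $[K:\Q]$.
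\end{conj}

When $N=1$, the length of a finite orbit is bounded in terms of $[K:\Q]$ and the number of bad places, whatever the degree of the map. This is a theorem of Narkiewicz and Pezda \cite{NP} for polynomials, and of Canci \cite{Canci} for rational functions. When $N\ge2$, the same is true of the period, by work of Pezda \cite{Pezda94}, Fakhruddin \cite{Fakhruddin}, Hutz \cite{Hutz}, and Whang \cite{Whang}. For the preperiod, the best earlier estimate we know of comes from reducing modulo powers of a good prime. The preperiod of a polynomial orbit modulo $p^e$ grows at most linearly with $e$ \cite[\S5.2]{MKW}, and this leads to a bound that is linear in the logarithmic height.

In this article, we improve that bound exponentially and show that the result is sharp. Let $h_{\min}(f)$ be the infimum of the logarithmic heights of the conjugates of $f$ over $\overline{\Q}$.

\begin{thm}\label{thm:main} Let $f:\mP^N\to\mP^N$ be a morphism of degree $d\ge2$ over a number field $K$, with at most $s$ places of bad reduction. There is a constant $\kappa$ depending only on $N$, $s$, and $[K:\Q]$ such that if $\alpha\in\mP^N(K)$ has period $m$ and preperiod $n$, then $m\le\kappa$ and \begin{equation}\label{eqn:main} n\le mN\log_2\bigl(d^{N+1}(1+h_{\min}(f))\bigr)+\kappa.\end{equation} If $N\ge2$ and $m\le 2^N$, the coefficient $mN$ cannot be replaced by a smaller number, even for maps over $\Q$ with everywhere good reduction.
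\end{thm}

Thus Canci's theorem fails in every dimension $N\ge2$, and (\ref{eqn:main}) is what takes its place. The maps showing sharpness have degree tending to infinity. For fixed $d$, Conjecture \ref{conj:MS} predicts that the height can be removed from (\ref{eqn:main}), and we do not prove this.

For polynomial maps of $\Z^N$ with integer coefficients, we obtain an asymptotic formula. Let $L_N(H)$ be the greatest length of a finite orbit contained in $\Z^N\cap[-H,H]^N$, taken over all such maps of all degrees. By \cite{NP}, the function $L_1$ is bounded. Pezda \cite{Pezda02} studied cycles and orbits in $\Z^2$, and proved that the longest cycle has length $24$. As we recall, arbitrarily long finite orbits already appear in that paper, so we claim no novelty for the mere fact that $L_2$ is unbounded.

\begin{thm}\label{thm:box} For each $N\ge2$ there is an integer $c_N\ge N2^N$ such that \[L_N(H)=c_N\log_2\log H+O_N(\log\log\log H)\] as $H\to\infty$. One has $c_2=8$.
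\end{thm}

The constant $c_N$ is defined in \S\ref{section:period} by conditions on $p$-adic cycles at finitely many primes.

In dimension one, the distances between points of a finite orbit give solutions to unit equations, and the proofs in \cite{NP} and \cite{Canci} count those solutions. In higher dimension the distance between two points is a greatest common divisor, and no such equations arise. We work instead at one place of good reduction. By the pigeon-hole principle, the orbit soon enters the residue discs of its cycle. An attracting cycle usually draws in nearby points at a geometric rate, which is the source of the linear bound. Our main observation is that an orbit which \emph{lands} on the cycle cannot approach it so slowly. The generating function of such an orbit is a polynomial, and by comparing its Newton polygon with that of the multiplier matrix, we find that the distance to the cycle is essentially squared every $N$ returns. On the other hand, the product formula keeps the last point of the tail away from the cycle. To prove sharpness, we build the slowest possible orbit at each small prime and glue these orbits together, by a quantitative form of Pezda's local-global principle for cycles \cite{Pezda03}.

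\section{Background}\label{section:background}

For a number field $K$, let $M_K$ be its set of places, with each $|\cdot|_v$ extending a standard absolute value on $\Q$. Put $n_v=[K_v:\Q_v]/[K:\Q]$. We write $\|\cdot\|_v$ for the largest absolute value of an entry of a vector or matrix, or of a coefficient of a tuple of polynomials. A point with homogeneous coordinates $X$ has height $\sum_v n_v\log\|X\|_v$. An endomorphism $f$ given by forms $F=(F_0,\dots,F_N)$ of degree $d$ has height $h(f)=\sum_v n_v\log\|F\|_v$.

Let $v$ be a non-archimedean place, lying over the prime $p$. We say $f$ has \emph{good reduction} at $v$ if, once $F$ is scaled so that $\|F\|_v=1$, the reductions of the $F_i$ have no common nontrivial zero over the algebraic closure of the residue field. In that case $\|F(X)\|_v=\|X\|_v^d$ for all $X$ over $\overline{K_v}$.

Let $\cO$ be the ring of integers of $K_v$, and let $\fm$ be its maximal ideal. Let $\ord$ be the valuation on $K_v$ with value group $\Z$, extended to $\overline{K_v}$. The valuation of a vector is the least valuation of its entries. By an \emph{integral system} over $\cO$ we mean a map $f:\cX\to\cX$ of one of two kinds:
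\begin{itemize}
\item $\cX=\mP^N(K_v)$, and $f$ is an endomorphism with good reduction;
\item $\cX=\cO^N$, and $f$ is given by polynomials with coefficients in $\cO$.
\end{itemize}
For $x,y\in\cX$, let $\ord(x,y)$ be the largest $e$ such that $x\equiv y \pmod{\fm^e}$. The fibers of reduction modulo $\fm$ are the \emph{residue discs}. Affine coordinates centered at any point of a residue disc identify that disc with $\fm^N$, and in these coordinates $\ord(x,y)=\ord(x-y)$. An integral system maps each residue disc into a residue disc, by power series with coefficients in $\cO$. In particular, \begin{equation}\label{eqn:nonexpanding}\ord(f(x),f(y))\ge\ord(x,y).\end{equation}

\begin{definition*} The \emph{attracting dimension} of a cycle of length $m$ of an integral system is the number of eigenvalues of positive valuation of the derivative of $f^m$ at a point of the cycle. Eigenvalues are counted with multiplicity, and $0$ has valuation $+\infty$.\end{definition*}

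By the chain rule, this does not depend on the point chosen. Finally, we record a standard consequence of the Nullstellensatz, keeping track of the dependence on $d$.

\begin{lem}\label{lem:macaulay} Let $g$ be an endomorphism of $\mP^N$ of degree $d\ge2$, given by forms $G$ over a number field $K'$. There are numbers $\lambda_w\ge0$, for $w\in M_{K'}$, such that \[\log\|G(X)\|_w\ge d\log\|X\|_w+\log\|G\|_w-\lambda_w\] for all nonzero $X$ over $K'_w$, and \[\Lambda:=\sum_w n_w\lambda_w\le C_1d^{N+1}(1+h(g)),\] where $C_1$ depends only on $N$. Every point of $\mP^N(K')$ with finite orbit under $g$ has height at most $\Lambda$.
\end{lem}

\begin{proof} The $G_i$ form a regular sequence, so the quotient by the ideal they generate has Hilbert series $(1+T+\dots+T^{d-1})^{N+1}$. The ideal therefore contains all forms of degree $D=(N+1)(d-1)+1$. These make up a space of dimension $M=\binom{(N+1)d}{N}$. The linear map $(A_i)\mapsto\sum A_iG_i$ onto this space has a nonzero $M\times M$ minor $\Delta$ in the monomial bases. By Cramer's rule, each $\Delta X_i^D$ is a sum of $M$ terms, and each term is, up to sign, the product of a minor of size $M-1$, a monomial, and one of the $G_j$. Hence \[|\Delta|_w\|X\|_w^D\le\epsilon_w\|G\|_w^{M-1}\|X\|_w^{D-d}\|G(X)\|_w,\] where $\epsilon_w=M!$ for archimedean $w$ and $\epsilon_w=1$ otherwise. Put $\lambda_w=\log(\epsilon_w\|G\|_w^M/|\Delta|_w)$, which is non-negative. By the product formula $\Lambda=Mh(g)+\log M!$, and $M=O_N(d^N)$.

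Summing over $w$ gives $h(g(x))\ge dh(x)-\Lambda$. If $x$ has maximal height in a finite orbit, it follows that $(d-1)h(x)\le\Lambda$.
\end{proof}

\section{Local bounds: the period}\label{section:period}

The boundedness of the period is known \cite{Fakhruddin,Hutz,Pezda94}. We include a short proof, since the same lemma is needed to compute $c_2$.

\begin{lem}\label{lem:idempotent} Let $g:\fm^N\to\fm^N$ be given by power series over $\cO$, and let $A$ be its derivative at $0$. Suppose that $0$ is periodic, that $g(0)\equiv0\pmod{p^2}$, and that $A^2\equiv A\pmod{p^2}$. Then $g(0)=0$.
\end{lem}

\begin{proof} The orbit of $0$ lies in $p^2\cO^N$, and the hypotheses pass to the iterates of $g$. If the lemma fails, we may therefore assume that the period of $0$ is a prime $\ell$. Put $u_j=g^{j+1}(0)-g^j(0)$. The sequence $\ord(u_j)$ is periodic and non-decreasing, so it has a constant value $e$. Modulo $p^2\fm^e$ we have $u_{j+1}\equiv Au_j$, and so \[u_{j+2}\equiv A^2u_j\equiv Au_j\equiv u_{j+1}.\] By periodicity, all the $u_j$ are congruent. Thus $0=u_0+\dots+u_{\ell-1}\equiv\ell u_0$, which forces $p^2\mid\ell$. This is a contradiction.
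\end{proof}

\begin{cor}\label{cor:period} The length of a cycle of an integral system is bounded in terms of $N$, $p$, and $[K_v:\Q_p]$.
\end{cor}

\begin{proof} Let $y$ be periodic. Then $f^{t}(y)\equiv y\pmod{p^2}$ for some positive $t\le\#\mP^N(\cO/p^2)$. Modulo $p^2$, the derivative of $f^t$ at $y$ has an idempotent power, with positive exponent $t'\le\#(\cO/p^2)^{N^2}$. Lemma \ref{lem:idempotent} gives $f^{tt'}(y)=y$.
\end{proof}

For the rest of this section $\cO=\Z_p$. Let $\cC_p(a)$ be the set of lengths of cycles contained in $(p\Z_p)^a$, for polynomial maps in $a$ variables over $\Z_p$, and let $\cC_p(0)=\{1\}$. These sets are finite by Corollary \ref{cor:period}, and $\cC_p(a)\subset\cC_p(a+1)$. Cycles over $\Z_p$ are studied in detail in \cite{Pezda15}.

\begin{definition*} A pair of integers $(m,b)$, with $m\ge1$ and $1\le b\le N$, is \emph{admissible} if for every prime $p$ one can write \[m=\ell r,\qquad 1\le \ell\le p^N,\qquad r\in\cC_p(N-b).\] We let $c_N$ be the largest value of $mb$ over all admissible pairs.\end{definition*}

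The condition at $2$ bounds $m$, and the condition at $p$ is automatic when $p^N\ge m$. The pair $(m,N)$ is admissible for every $m\le2^N$, so $c_N\ge N2^N$.

\begin{lem}\label{lem:c2} We have $c_2=8$.\end{lem}

\begin{proof} We claim that $\cC_2(1)\subset\{1,2\}$. Let $\psi=a_0+a_1z+\cdots\in\Z_2[z]$ have a cycle in $2\Z_2$. After a translation the cycle contains $0$, so $a_0$ is even. If $a_1$ is even, then $\psi$ strictly contracts $2\Z_2$, and the cycle is a fixed point. If $a_1$ is odd, then $\psi^2(0)\equiv0$ and $(\psi^2)'(0)\equiv a_1^2\equiv1\pmod4$, so $\psi^2(0)=0$ by Lemma \ref{lem:idempotent}. This proves the claim. For $N=2$, an admissible pair thus has $m\le8$ if $b=1$, and $m\le4$ if $b=2$. The pair $(4,2)$ is admissible.
\end{proof}

The next lemma says that attracting directions contribute nothing to the length of a cycle. As in \cite{Fakhruddin} and \cite{Whang}, we view the map as an automorphism of the ring of functions on the cycle.

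\begin{lem}\label{lem:center} Suppose a polynomial map of $\Z_p^N$ over $\Z_p$ has a cycle of length $m$ and attracting dimension $b$, whose reduction modulo $p$ has length $\ell$. Then $m/\ell\in\cC_p(N-b)$.
\end{lem}

\begin{proof} Translate a point of the cycle to $0$, let $g$ be the $\ell$-th iterate of the map, and put $r=m/\ell$. The $g$-orbit $Y$ of $0$ consists of $r$ points of $(p\Z_p)^N$. Let $A$ be the derivative of $g$ at $0$. The derivative of $g^r$ at $0$ is congruent to $A^r$ modulo $p$, so $A \bmod p$ has exactly $a=N-b$ nonzero eigenvalues.

Let $R\subset\Z_p^Y$ be the ring of functions on $Y$ given by polynomials over $\Z_p$. It is local, with maximal ideal $\mathfrak{n}=(p,z_1,\dots,z_N)$. Composition with $g$ is an automorphism of $R$, so it acts invertibly on $\mathfrak{n}/(\mathfrak{n}^2+pR)$. This is a quotient of the space of linear forms over $\F_p$, compatibly with the action of $A$, and so its dimension is at most $a$. By Nakayama's lemma, $R=\Z_p[u_1,\dots,u_a]$ for some $u_i\in\mathfrak{n}$. Write $u_i\circ g=\psi_i(u_1,\dots,u_a)$. Then $u$ embeds $Y$ in $(p\Z_p)^a$, and its image is a cycle of $\psi$.
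\end{proof}

\section{Local bounds: the preperiod}\label{section:preperiod}

Let $g:\fm^N\to\fm^N$ be given by power series over $\cO$, with $g(0)=0$. Let $A$ be its derivative at $0$, and let $b$ be the number of eigenvalues of $A$ of positive valuation. Until Corollary \ref{cor:local}, we fix an orbit $z_j=g^j(z_0)$ which lands on the fixed point: \[z_{n-1}\ne0,\qquad z_n=0.\] Put $\rho_j=\ord(z_j)$, so that $\rho_j=+\infty$ for $j\ge n$. We have \begin{equation}\label{eqn:linear}\ord(z_{j+1}-Az_j)\ge2\rho_j,\end{equation} and the $\rho_j$ are positive and non-decreasing. Note that $b\ge1$, since otherwise $A$ would be invertible over $\cO$, and $\rho_j$ would be constant.

Let $\chi(T)=\sum_{i=0}^Na_iT^i$ be the characteristic polynomial of $A$, and put $y_j=\sum_{i=0}^Na_iz_{j+i}$. By (\ref{eqn:linear}) we have $\ord(z_{j+i}-A^iz_j)\ge2\rho_j$, so the Cayley--Hamilton theorem gives \begin{equation}\label{eqn:CH}\ord(y_j)\ge2\rho_j\qquad\text{for all }j\ge0.\end{equation}

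\begin{lem}\label{lem:newton} For $0\le j<n$ and $i\ge0$, we have $\rho_{j+i}\ge\dfrac{i+1}{N}\rho_j$.
\end{lem}

\begin{proof} We may assume $j=0$. Fix a real number $\mu$ with $0<\mu<\rho_0/N$, and give a term $cT^i$, where $c$ is a scalar or a vector, the weight $\ord(c)-\mu i$. Since the orbit lands on $0$, the series $Z(T)=\sum z_iT^i$ is a polynomial. Let $w$ be the least weight of its terms, and let $J$ be the largest degree in which this weight occurs. Define $w^*$ and $J^*$ in the same way for $\chi^*(T)=T^N\chi(1/T)$. As $\chi^*(0)=1$, we have $w^*\le0$.

Consider the term of degree $J+J^*$ in $\chi^*Z$. Exactly one of the products contributing to it has weight $w+w^*$, and the others have larger weight. Hence this term has weight $w+w^*\le w$. If $J\ge N$, then its coefficient is $y_i$ with $i=J+J^*-N\ge0$, and by (\ref{eqn:CH}) its weight is at least \[2\rho_i-\mu(i+N)=(\rho_i-\mu i)+(\rho_i-N\mu)>w.\] This is impossible, so $J\le N-1$. It follows that \[\rho_i-\mu i\ge w\ge\rho_0-(N-1)\mu\] for every $i$. Now let $\mu$ tend to $\rho_0/N$.
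\end{proof}

Lemma \ref{lem:newton} shows that $\rho_j$ at least doubles every $2N-1$ steps, which already gives a logarithmic bound. For the sharp rate we separate the eigenvalues by size. For $j<n$, let $\mu_j$ be the largest valuation of an eigenvalue of $A$ that is less than $\rho_j$, with $\mu_j=0$ if there is none.

\begin{lem}\label{lem:doubling} For $0\le j<n$, we have $\rho_{j+b}-2N\mu_j\ge2(\rho_j-2N\mu_j)$.
\end{lem}

\begin{proof} We may assume $j=0$, and we write $\mu=\mu_0$. The claim is that $\rho_b\ge2\rho_0-2N\mu$. This is clear if $2N\mu\ge\rho_0$, so suppose $2N\mu<\rho_0$.

Factor $\chi=\chi_1\chi_2$ into monic polynomials, where the roots of $\chi_1$ have valuation at most $\mu$, and those of $\chi_2$ have valuation at least $\rho_0$. Let $b'=\deg\chi_2$, so that $b'\le b$. Let $\sigma$ be the shift $(x_i)\mapsto(x_{i+1})$ on sequences, and put $u=\chi_2(\sigma)z$. Then $\chi_1(\sigma)u=y$. Expand \[\frac{1}{\chi_1(T)}=\sum_{i\ge0}e_iT^i,\qquad\text{where }\ord(e_i)\ge-(N+i)\mu.\] Since $u$ has finite support, we may invert $\chi_1(\sigma)$ by this series to get $u_0=\sum_ie_iy_i$. By (\ref{eqn:CH}), \[\ord(u_0)\ge\min_{i\ge0}\bigl(2\rho_i-(N+i)\mu\bigr).\] For $i\le N$, the quantity in parentheses is at least $2\rho_0-2N\mu$. The same holds for $i>N$, because Lemma \ref{lem:newton} then gives \[2\rho_i\ge2\rho_0+2(i-N)\rho_0/N\ge2\rho_0+(i-N)\mu.\] Finally, the non-leading coefficients of $\chi_2$ have valuation at least $\rho_0$, so $\ord(u_0-z_{b'})\ge2\rho_0$. We conclude that $\rho_b\ge\rho_{b'}\ge2\rho_0-2N\mu$.
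\end{proof}

\begin{prop}\label{prop:landing} We have $n\le b\log_2(\rho_{n-1}/\rho_0)+10N^3$.
\end{prop}

\begin{proof} The sequence $\mu_j$ is non-decreasing and takes at most $N+1$ values. We can thus divide $\{0,\dots,n-1\}$ into at most $N+1$ intervals on which it is constant. Let $[j_0,j_1]$ be one of them, and let $\mu<\rho_{j_0}$ be the constant value. By Lemma \ref{lem:newton}, \[\rho_{j_0+4N^2}-2N\mu\ge4N\rho_{j_0}-2N\mu\ge\rho_{j_0}.\] If $t\ge0$ and $j_0+4N^2+tb\le j_1$, then $t$ applications of Lemma \ref{lem:doubling} give $\rho_{j_1}\ge2^t\rho_{j_0}$. Hence \[j_1-j_0+1\le b\log_2(\rho_{j_1}/\rho_{j_0})+4N^2+b.\] Add these inequalities, using that $\rho_j$ is non-decreasing and that $(N+1)(4N^2+b)\le10N^3$.
\end{proof}

\begin{cor}\label{cor:local} Let $f:\cX\to\cX$ be an integral system with $q$ residue discs. Suppose $\alpha\in\cX$ has preperiod $n>q$ and period $m$, and that its cycle has attracting dimension $b$. Put $\beta=f^{n-1}(\alpha)$ and $\beta'=f^{n-1+m}(\alpha)$. Then $b\ge1$, $1\le\ord(\beta,\beta')<\infty$, and \[n\le mb\log_2\ord(\beta,\beta')+10N^3m+q.\]
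\end{cor}

\begin{proof} Put $\alpha_j=f^j(\alpha)$ and $\alpha_j'=f^{j+nm}(\alpha)$. Each $\alpha_j'$ is periodic, and $\alpha_j=\alpha_j'$ if and only if $j\ge n$. Moreover, $\alpha_{n-1}=\beta$ and $\alpha_{n-1}'=\beta'$.

By the pigeon-hole principle, the reduction of $\alpha_q$ is periodic. So is the reduction of $\alpha_q'$, and the two have the same $n$-th iterate. They are therefore equal. Choose coordinates on their residue disc centered at $\alpha_q'$, and consider the orbit $z_i=\alpha_{q+im}$ of $g=f^m$. It first reaches $0$ at time $n'=\lceil(n-q)/m\rceil\ge1$, so $b\ge1$. We have $\rho_0\ge1$, and $\rho_{n'-1}\le\ord(\beta,\beta')$ by (\ref{eqn:nonexpanding}). As $n\le q+mn'$, Proposition \ref{prop:landing} completes the proof.
\end{proof}

\section{The Key Inequality}

We now use the product formula to bound $\ord(\beta,\beta')$. The conjugate of $f$ with the smallest height need not have good reduction at $v$, so we must also control how conjugation distorts $v$-adic distances.

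\begin{prop}\label{prop:separation} Let $f$ be an endomorphism of $\mP^N$ of degree $d\ge2$ over $K$, with good reduction at $v$. If $\beta,\beta'\in\mP^N(K)$ are distinct points with finite orbit, then \[\ord(\beta,\beta')\le C_2[K:\Q]\,d^{N+1}(1+h_{\min}(f)),\] where $C_2$ depends only on $N$.
\end{prop}

\begin{proof} Let $U$ be an invertible matrix over a finite extension $K'$ of $K$, and let $g=U\circ f\circ U^{-1}$. Scale the forms $F$ defining $f$ so that $\|F\|_v=1$, and put $G=U\circ F\circ U^{-1}$. Let $\lambda_w$ and $\Lambda$ be given by Lemma \ref{lem:macaulay}. For distinct points $x,y$ with homogeneous coordinates $X,Y$, set \[\delta_w(x,y)=-\log\frac{\|X\wedge Y\|_w}{\|X\|_w\|Y\|_w}.\] This is non-negative if $w$ is non-archimedean, and is at least $-\log2$ otherwise. By the product formula, $\sum_wn_w\log\|X\wedge Y\|_w\ge0$. Since $U\beta$ and $U\beta'$ have finite orbit under $g$, we obtain \begin{equation}\label{eqn:liouville}\sum_{w\mid v}n_w\delta_w(U\beta,U\beta')\le h(U\beta)+h(U\beta')+\log2\le2\Lambda+\log2.\end{equation}

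Fix $w\mid v$. The function $\varphi(X)=\log(\|UX\|_w/\|X\|_w)$ is bounded on the nonzero vectors over $K'_w$, and its supremum is $\log\|U\|_w$. Let $\omega=\sup\varphi-\inf\varphi$. As $\|F(X)\|_w=\|X\|_w^d$, we have \[\varphi(F(X))-d\varphi(X)=\log\|G(UX)\|_w-d\log\|UX\|_w.\] The right-hand side lies between $\log\|G\|_w-\lambda_w$ and $\log\|G\|_w$. Hence $d\omega\le\omega+\lambda_w$, and so $\omega\le\lambda_w$. Since $\|UX\wedge UY\|_w\le\|U\|_w^2\|X\wedge Y\|_w$, it follows that \[\delta_w(\beta,\beta')\le\delta_w(U\beta,U\beta')+2\lambda_w.\] Summing over $w\mid v$ and applying (\ref{eqn:liouville}) gives \[\frac{\log\#(\cO/\fm)}{[K:\Q]}\ord(\beta,\beta')=\sum_{w\mid v}n_w\delta_w(\beta,\beta')\le4\Lambda+\log2.\] Now insert the bound on $\Lambda$ from Lemma \ref{lem:macaulay}, and take the infimum over $U$.
\end{proof}

\section{Construction of Long Orbits}

We first show that the rate in Corollary \ref{cor:local} is attained at every prime. Call a self-map of $\Z_p^N$ \emph{piecewise polynomial} if on each residue disc it is given by polynomials over $\Z_p$.

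\begin{lem}\label{lem:localmodel} Let $(m,b)$ be admissible. There is a constant $C_3$, depending only on $N$, with the following property. For every $k\ge1$ and every prime $p$, some piecewise polynomial map of $\Z_p^N$ has an orbit with period $m$ and preperiod $mbk+1$, in which any two distinct points $y,y'$ satisfy $\ord(y-y')\le C_32^k$.
\end{lem}

\begin{proof} Write $m=\ell r$ as in the definition of admissibility. Let $\eta_0,\dots,\eta_{r-1}\in(p\Z_p)^{N-b}$ be a cycle of a polynomial map $\psi$ over $\Z_p$. By interpolation, there are an integer $c\ge1$ and a polynomial $E$ over $\Z_p$ with $E(\eta_0)=p^c$ and $E(\eta_i)=0$ for $i\ne0$. If $p^N\ge m$, we take $\ell=m$, $r=c=1$, and $E=p$. Only finitely many other primes and pairs $(m,b)$ occur, so $c$ and the valuations $\ord(\eta_i-\eta_j)$, for $i\ne j$, are bounded in terms of $N$.

Put $\theta=p^{crb}$ and $t_i=\theta^{2^{i+1}-1}$, so that $t_{i+1}=\theta t_i^2$. Let \[P(z)=z^2-t_kz\prod_{i=0}^{k-1}\frac{z-t_i}{t_k-t_i}.\] Each $t_k-t_i$ is $t_i$ times a unit, and $\sum_{i<k}(2^{i+1}-1)\le2^{k+1}-1$, so $P\in\Z_p[z]$. The polynomial $\theta P$ has the orbit \[t_0\mapsto t_1\mapsto\dots\mapsto t_k\mapsto0\mapsto0.\] For $u\in\Z_p^{N-b}$ and $x\in\Z_p^b$, define \[S(x)=(x_2,\dots,x_b,P(x_1)),\qquad g(u,x)=\bigl(\psi(u),\ E(u)S(x)+(p^c-E(u))x\bigr).\] Then $g^r(\eta_0,x)=(\eta_0,p^{cr}S(x))$, and therefore \[g^{rb}\bigl(\eta_0,(t,0,\dots,0)\bigr)=\bigl(\eta_0,(\theta P(t),0,\dots,0)\bigr).\] Let $\xi=(\eta_0,(t_0,0,\dots,0))$. For $i\le rbk$, the $x$-part of $g^i(\xi)$ has exactly one nonzero entry, which is a positive power of $p$ dividing $t_k$. For $i>rbk$, the $x$-part vanishes. So $\xi$ has period $r$ and preperiod $rbk+1$, its orbit lies in $(p\Z_p)^N$, and the difference of any two distinct points of the orbit has valuation $O_N(2^k)$.

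Finally, choose points $\gamma_i\in\Z_p^N$, for $i\in\Z/\ell\Z$, that are distinct modulo $p$. Define a map by $z\mapsto\gamma_1+g(z-\gamma_0)$ on the residue disc of $\gamma_0$, by $z\mapsto z-\gamma_i+\gamma_{i+1}$ on that of $\gamma_i$ for $i\ne0$, and by the identity elsewhere. The $j$-th iterate of $\gamma_0+\xi$ is $\gamma_j+g^{\lceil j/\ell\rceil}(\xi)$. This orbit has period $\ell r=m$ and preperiod $\ell rbk+1=mbk+1$.
\end{proof}

The next lemma is the only place where we need $N\ge2$. The second coordinate serves to keep the points apart modulo all large primes.

\begin{lem}\label{lem:gluing} Let $N,L\ge2$ and $V\ge1$ be integers, and let $\tau$ be a self-map of $\{1,\dots,L\}$. Suppose that for each prime $p\le L$ there are a piecewise polynomial map $\phi_p$ and points $y_{p,1},\dots,y_{p,L}\in\Z_p^N$ with \[\phi_p(y_{p,j})=y_{p,\tau(j)}\qquad\text{and}\qquad\ord(y_{p,i}-y_{p,j})\le V\quad(i\ne j).\] Then there are distinct points $x_1,\dots,x_L\in\Z^N$ and a polynomial map $f$ over $\Z$ with $f(x_j)=x_{\tau(j)}$, whose components have the form \[f_i=z_i^{NL}+(\text{terms of lower total degree}).\] The coordinates of the $x_j$ and the coefficients of $f$ have absolute value at most $\exp(C_4L^6V)$, where $C_4$ depends only on $N$.
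\end{lem}

\begin{proof} Put $e=LV+1$ and $Q=\prod_{p\le L}p^e$, so that $\log Q=O(L^3V)$. We use the Chinese remainder theorem to choose $x_j\equiv y_{p,j}\pmod{p^e}$ for all $p\le L$, as follows. Take the first coordinate $x_{j,1}$ in $[jQ,(j+1)Q)$, and put \[\Delta=\prod_{i<j}(x_{j,1}-x_{i,1}).\] Then $\log\Delta=O(L^5V)$. Let $Q'$ be the product of the primes $p>L$ dividing $\Delta$. Take the second coordinate in $[0,QQ')$, with $x_{j,2}\equiv j\pmod{Q'}$, and the remaining coordinates in $[0,Q)$.

We claim that for each $p\mid\Delta$, some polynomial map over $\Z_p$ sends every $x_j$ to $x_{\tau(j)}$. If $p>L$, the second coordinates are distinct modulo $p$, and Lagrange interpolation applies. Suppose $p\le L$. On $\Z_p^N$, the indicator function of the residue disc of a point $a$ is congruent modulo $p^e$ to $\prod_i(1-(z_i-a_i)^{(p-1)p^e})$. Hence $\phi_p$ is congruent modulo $p^e$ to a polynomial map $\Phi$ over $\Z_p$, and $\Phi(x_j)\equiv x_{\tau(j)}\pmod{p^e}$. For $i\ne j$, some coordinate of $x_i-x_j$ has valuation at most $V$. Multiplying the corresponding linear factors gives, for each $j$, a polynomial over $\Z_p$ that equals $p^e$ at $x_j$ and vanishes at the other $x_i$. Correcting $\Phi$ by multiples of these polynomials proves the claim.

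By the Chinese remainder theorem, there is a polynomial map $\Psi$ over $\Z$ with $\Psi(x_j)\equiv x_{\tau(j)}\pmod\Delta$. Dividing by the monic polynomials $W_i(z_i)=\prod_j(z_i-x_{j,i})$ and reducing modulo $\Delta$, we may assume that $\Psi$ has degree less than $L$ in each variable and coefficients in $[0,\Delta)$. Set \[f=\bigl(W_1^N,\dots,W_N^N\bigr)+\Psi+\sum_{j=1}^L\bigl(x_{\tau(j)}-\Psi(x_j)\bigr)\prod_{i\ne j}\frac{z_1-x_{i,1}}{x_{j,1}-x_{i,1}}.\] The denominators divide $\Delta$, so $f$ has integer coefficients. It satisfies $f(x_j)=x_{\tau(j)}$ and has the stated leading terms. The coordinates of the $x_j$ have size $\exp(O(L^5V))$ and all degrees are at most $NL$, so the coefficients of $f$ have size $\exp(O_N(L^6V))$.
\end{proof}

A map of the form produced by Lemma \ref{lem:gluing} extends to an endomorphism of $\mP^N$ with everywhere good reduction, since its leading forms have no common nontrivial zero modulo any prime. Combining the two lemmas, with $L=mbk+1+m$, gives the following.

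\begin{prop}\label{prop:examples} Let $N\ge2$, let $(m,b)$ be admissible, and let $k\ge1$. There are a polynomial map $f$ over $\Z$, of degree $O_N(k)$, and a point of $\Z^N$ with period $m$ and preperiod $mbk+1$ under $f$. The map extends to an endomorphism of $\mP^N$ with everywhere good reduction. Its coefficients, and the coordinates of the points of the orbit, have absolute value at most $\exp(C_5k^62^k)$, where $C_5$ depends only on $N$.
\end{prop}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}] One of the first $s+1$ rational primes lies below a place $v$ of good reduction. By Corollary \ref{cor:period}, the period $m$ is bounded in terms of $N$, $s$, and $[K:\Q]$. So is the number $q$ of residue discs of $\mP^N(K_v)$. We may assume $n>q$. Corollary \ref{cor:local} and Proposition \ref{prop:separation} then give \[n\le mN\log_2\bigl(C_2[K:\Q]\,d^{N+1}(1+h_{\min}(f))\bigr)+10N^3m+q,\] which implies (\ref{eqn:main}).

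Now let $N\ge2$ and $m\le2^N$, so that $(m,N)$ is admissible. The maps of Proposition \ref{prop:examples} have a rational point of period $m$ and preperiod $mNk+1$, while \[\log_2\bigl(d^{N+1}(1+h_{\min}(f))\bigr)\le k+O_N(\log 2k).\] Letting $k\to\infty$ shows that the coefficient $mN$ cannot be lowered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}] Consider a finite orbit in $\Z^N\cap[-H,H]^N$, with period $m$ and preperiod $n$. Corollary \ref{cor:period} at the prime $2$ gives $m=O_N(1)$. Let $\mathcal{P}$ consist of $2$ and the primes $p$ with $p^N<m$. For $p\in\mathcal{P}$, let $b_p$ be the attracting dimension of the cycle over $\Z_p$, and let $b$ be the least of the $b_p$.

We may assume that $n>p^N$ for all $p\in\mathcal{P}$, since otherwise the orbit has length $O_N(1)$. Then $b\ge1$ by Corollary \ref{cor:local}. The pair $(m,b)$ is admissible: for $p\in\mathcal{P}$ this follows from Lemma \ref{lem:center} and the inclusion $\cC_p(N-b_p)\subset\cC_p(N-b)$, and for the other primes it is automatic. Hence $mb\le c_N$.

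Apply Corollary \ref{cor:local} at a prime with $b_p=b$. Two distinct integer points of the box satisfy $\ord(\beta,\beta')\le\log_2(2H)$, so \[n+m\le c_N\log_2\log H+O_N(1).\]

For the lower bound, choose an admissible pair with $mb=c_N$, and let $k$ be the largest integer with $C_5k^62^k\le\log H$. Then $k=\log_2\log H-O_N(\log\log\log H)$, and Proposition \ref{prop:examples} gives $L_N(H)\ge c_Nk$. We saw in \S\ref{section:period} that $c_N\ge N2^N$, and $c_2=8$ by Lemma \ref{lem:c2}.
\end{proof}

\end{document}
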